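\documentclass[a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gMod}[1]{{#1}\textup{-gMod}}
\newcommand{\pstd}{\overline{\Delta}}
\newcommand{\pcostd}{\overline{\nabla}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\qdim}{qdim}
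\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}

\title[Stratifications over quiver Hecke algebras]{An elementary proof of the stratification theorem for quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murata proved that a reduced expression of any Weyl group element stratifies the module category of a quiver Hecke algebra of any symmetrizable type over any field, and that the part belonging to the quantum unipotent subgroup is an affine highest weight category.
We give a short proof of both statements from the basis theorem, the Mackey filtration and the number of simple modules.
The main new step shows, by a twisted Leibniz rule, that the endomorphism ring of a root module is a polynomial ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quiver Hecke algebras $R(\beta)$ of Khovanov--Lauda \cite{KL09,KL11} and Rouquier \cite{Rou08} categorify one half of the quantum group of a symmetrizable Kac--Moody algebra.
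In this picture PBW monomials should be the classes of standard modules, in the sense of Kleshchev's stratified and affine highest weight categories \cite{Kle15}.

Kato \cite{Kat14} confirmed this geometrically for finite ADE types in characteristic zero.
Brundan--Kleshchev--McNamara \cite{BKM14}, building on \cite{McN15}, treated all finite types and all fields.
Symmetric affine types were studied by McNamara \cite{McN17} and Kleshchev--Muth \cite{KM17}, with restrictions on the characteristic.
The theorem for arbitrary types and fields is due to Murata \cite{Mur24}.
His proof uses renormalized R-matrices, the categorification of integrable modules by cyclotomic quotients, a Schur--Weyl duality functor, and a computation of Ext pairings through Lusztig's braid symmetries and global bases.
Reflection functors have since been constructed in all types \cite{KKOP25,Mur25}, and they give a second realization of the standard modules \cite{Mur25}.
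Their construction is long, and requires either localized monoidal categories or categorified parabolic quantum groups.

The purpose of this paper is to prove Murata's theorem without any of these tools.

We now state the theorem.
Fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$ in the Weyl group, and put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$.
Let $R_{w,*}(\beta)$ and $R_{*,w}(\beta)$ be the quotients of $R(\beta)$ introduced in \cite{KKOP18}; see Section \ref{sub:subcategories}.
Let $M_k=M(w_k\Lambda_{i_k},w_{k-1}\Lambda_{i_k})$ be the determinantial module and $\widehat M_k$ its affinization.
We shall see that $M_k^{\circ n}$ is simple, and that $\widehat M_k^{\circ n}\simeq\Delta(n\beta_k)^{\oplus[n]_{i_k}!}$ for an indecomposable module $\Delta(n\beta_k)$, the divided power.
Let $L(n\beta_k)$ be the self-dual shift of $M_k^{\circ n}$.

Let $L(s)$ $(s\in S)$ be the self-dual simple $R_{*,w}$-modules.
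Write $\beta_s$ for the weight of $L(s)$ and $\Delta(s)$ for its projective cover over $R_{*,w}(\beta_s)$, and let $s_0$ be the label of weight zero.
Let $\Sigma(\beta)$ be the set of $(\lambda,s)\in\N^l\times S$ with $\sum_k\lambda_k\beta_k+\beta_s=\beta$.
For $\sigma=(\lambda,s)$, put
\begin{align*}
\Delta(\lambda)&=\Delta(\lambda_l\beta_l)\circ\cdots\circ\Delta(\lambda_1\beta_1), &
\Delta(\sigma)&=\Delta(s)\circ\Delta(\lambda),\\
\pstd(\sigma)&=L(s)\circ L(\lambda_l\beta_l)\circ\cdots\circ L(\lambda_1\beta_1), &
\pcostd(\sigma)&=D\pstd(\sigma),
\end{align*}
where $D$ is the duality.
Let $L(\sigma)$ be the head of $\pstd(\sigma)$ and $P(\sigma)$ its projective cover over $R(\beta)$.

We use the preorder of \cite[Section 3.7]{Mur24}.
For $\sigma=(\lambda,s)$ and $\sigma'=(\mu,s')$ in $\Sigma(\beta)$, write $\sigma'<\sigma$ if $\mu\neq\lambda$ and the following hold:
\begin{enumerate}
\item[(a)] $\mu_k<\lambda_k$ for the smallest $k$ with $\mu_k\neq\lambda_k$;
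\item[(b)] if $s=s_0$, then $s'=s_0$ and $\mu_k<\lambda_k$ for the largest $k$ with $\mu_k\neq\lambda_k$.
\end{enumerate}
Write $\sigma'\leq\sigma$ if $\sigma'<\sigma$ or $\mu=\lambda$.
On the labels $(\lambda,s_0)$ this is the bilexicographic order.

\begin{theorem}[{\cite[Theorem 1.1]{Mur24}}]\label{thm:A}
The $L(\sigma)$ $(\sigma\in\Sigma(\beta))$ are the distinct self-dual simple $R(\beta)$-modules, and $\gMod{R(\beta)}$ is stratified with standard modules $\Delta(\sigma)$.
That is, if $K(\sigma)$ is the sum of the images of all homogeneous maps $P(\sigma')\to P(\sigma)$ with $\sigma'\not\leq\sigma$, then
\begin{enumerate}
\item $P(\sigma)/K(\sigma)\simeq\Delta(\sigma)$;
\item $K(\sigma)$ has a finite filtration whose subquotients are shifts of modules $\Delta(\sigma')$ with $\sigma'>\sigma$.\footnote{The inequality is printed the other way round in the introduction of \cite{Mur24}. We follow the definition in Section 5.1 of that paper, which is the one proved there.}
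\end{enumerate}
The proper costandard modules are the $\pcostd(\sigma)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Mur24}}]\label{thm:B}
The category $\gMod{R_{w,*}(\beta)}$ is stratified for the bilexicographic order, with standard modules $\Delta(\lambda)$ $(\sum_k\lambda_k\beta_k=\beta)$.
Each $\Delta(\lambda)$ is free of finite rank over
\[
\End(\Delta(\lambda))\simeq\bigotimes_{k=1}^l\bfk[t_{k,1},\ldots,t_{k,\lambda_k}]^{\Sym_{\lambda_k}},\qquad \deg t_{k,r}=(\beta_k,\beta_k).
\]
Hence it is an affine highest weight category.
\end{theorem}

Let us outline the proof.
We remove one root $\alpha=\beta_k$ at a time.
The algebra $R_{*,w_{k-1}}(\alpha)$ has a single simple module $L$, and we \emph{define} the root module $\Delta$ to be its projective cover.
Two facts about $\Delta$ are needed.

The first is that $E=\End(\Delta)$ is a polynomial ring (Theorem \ref{thm:end}).
The Mackey filtration of $\Delta\circ\Delta$ produces a twisted derivation of $E\otimes E$.
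It is nondegenerate because $L\circ L$ is simple, and a short computation shows that only $E=\bfk[t]$ admits such a derivation.
This replaces the proof of $\Ext^1(\widehat M_k,M_k)=0$ in \cite[Sections 4.1--4.4]{Mur24}.

The second is that $\Res_{*,n\alpha}$ kills no nonzero submodule of $X\circ\Delta^{\circ n}$ (Proposition \ref{prop:submodule}).
This follows by looking at one eigenvector of the polynomial generators.
With these two facts, the standard filtration of a projective module can be written down directly (Theorem \ref{thm:filtration}), so no Ext pairing or numerical criterion is required.
Determinantial modules enter only in Proposition \ref{prop:determinantial}, which identifies $\Delta$ with $\widehat M_k$.

Several ideas come from earlier work.
The counting argument of Proposition \ref{prop:cones} is that of Tingley--Webster \cite{TW16}, and Lemma \ref{lem:multone} is a case of Kleshchev's result on extremal words \cite{Kle14}.
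Splitting the Mackey filtration to obtain a nil-Hecke action is due to \cite[Section 3]{BKM14}.
There $E$ is known beforehand, whereas we use the splitting to determine it.
Twisted Leibniz rules on a tensor square also occur in the theory of quantum wreath products \cite{LNX23}.
The filtration in Theorem \ref{thm:filtration}, and the use of coinduction to prove projectivity, are taken from \cite[Section 4.7]{Mur24}.
There the filtration is an auxiliary step, and it rests on the injectivity of R-matrices of affinizations \cite{KP18}, for which Proposition \ref{prop:submodule} is our substitute.
All these arguments are given in full below, and no result of \cite{Mur24} is used.

Section \ref{sec:prelim} contains conventions and the lemma on twisted derivations.
Section \ref{sec:KLR} lists the standard facts that we quote and studies $R_{w,*}$ and $R_{*,w}$.
Section \ref{sec:root} treats a single root, and Section \ref{sec:strat} proves Theorems \ref{thm:A} and \ref{thm:B}.

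\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and convention}

Let $\bfk$ be any field and $\N=\Z_{\geq0}$.
A graded vector space is \emph{Laurentian} if its components are finite dimensional and vanish in sufficiently low degrees.
Its graded dimension is written $\qdim$, and $q$ also denotes the upward degree shift.
Modules are graded, finitely generated left modules unless stated otherwise, and $\gMod{H}$ is the category of such $H$-modules.
The spaces $\Hom$, $\End$ and $\Ext$ include all degrees.

Over a Noetherian Laurentian algebra, simple modules are finite dimensional and projective covers exist.
Every module has a descending filtration with zero intersection and simple subquotients, which we call its composition factors.

The nil-Hecke algebra $\mathit{NH}_n$ is the algebra of operators on $\bfk[t_1,\ldots,t_n]$ generated by the $t_r$ and the divided differences $\partial_r(f)=(f-s_rf)/(t_r-t_{r+1})$.
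It is a matrix algebra of size $n!$ over $\bfk[t_1,\ldots,t_n]^{\Sym_n}$.
If $\deg t_r=d$, then
\begin{equation}\label{eq:NH}
\qdim \mathit{NH}_n=(1-q^d)^{-n}\sum_{y\in\Sym_n}q^{-d\ell(y)}.
\end{equation}

\subsection{Twisted derivations}

Let $E$ be a Laurentian algebra, not assumed commutative.
Let $\varepsilon\colon E\to\bfk$ be a graded algebra homomorphism such that every homogeneous element outside $J=\ker\varepsilon$ is invertible.
Put $F=E\otimes E$ and $\m=\ker(\varepsilon\otimes\varepsilon)$, and let $f\mapsto f^\flat$ exchange the two factors of $F$.

\begin{lemma}\label{lem:derivation}
Let $\partial\colon F\to F$ be a linear map of degree $-d<0$ such that
\begin{equation}\label{eq:Leibniz}
\partial(fg)=\partial(f)g^\flat+f\partial(g)\qquad(f,g\in F)
\end{equation}
and $\partial(\m)\not\subset\m$.
Then $E=\bfk[t]$ is a polynomial ring with $\deg t=d$, and $\partial$ is a nonzero multiple of the divided difference on $F=\bfk[t_1,t_2]$.
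\end{lemma}

\begin{proof}
We have $\m=J\otimes1+1\otimes J+\m^2$ and $\partial(\m^2)\subset\m$.
So for some homogeneous $t\in J$, one of $\partial(t\otimes1)$ and $\partial(1\otimes t)$ lies outside $\m$.
Replacing $\partial$ by $f\mapsto\partial(f^\flat)^\flat$ affects neither the hypotheses nor the conclusion, so we may assume $c=\partial(t\otimes1)\notin\m$.
Then $\deg c=0$ and $\deg t=d$.

Let $a\in J$.
Since $t\otimes1$ and $1\otimes a$ commute, \eqref{eq:Leibniz} gives
\[
c\,(a\otimes1)+(t\otimes1)\,\partial(1\otimes a)=\partial(1\otimes a)\,(1\otimes t)+(1\otimes a)\,c.
\]
Apply $\id\otimes\varepsilon$.
The right side vanishes, so $c'a\in tE$, where $c'=(\id\otimes\varepsilon)(c)$ is invertible of degree zero.
Thus $E=\bfk+t'E$ with $t'=c'^{-1}t$.
As $\deg t'>0$ and $E$ is bounded below, the powers of $t'$ span $E$.
In particular $E_0=\bfk$, so $c$ is a nonzero scalar and the powers of $t$ span $E$.

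By \eqref{eq:Leibniz}, $\partial(t^n\otimes1)=c\sum_{r=0}^{n-1}t^r\otimes t^{n-1-r}$, whose component in $E\otimes E_0$ is $c\,t^{n-1}\otimes1$.
Hence $t^{n-1}\neq0$ implies $t^n\neq0$, and $E$ is a polynomial ring.
Finally, expanding $\partial(ft_1)=\partial(t_1f)$ gives $(t_1-t_2)\partial(f)=c(f-f^\flat)$.
\end{proof}

\section{Quiver Hecke algebras}\label{sec:KLR}

\subsection{Definition and standard facts}

Fix a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$ $(i\in I)$, Weyl group $W$, and sets $\Phi_\pm$ of positive and negative roots.
Put $Q_+=\sum_i\N\alpha_i=-Q_-$.
The invariant form is normalized so that $(\alpha_i,\alpha_i)\in2\Z_{>0}$, and $[n]_i!$ is the quantum factorial in $q^{(\alpha_i,\alpha_i)/2}$.

Fix polynomials $Q_{ij}(u,u')=Q_{ji}(u',u)$ over $\bfk$ with $Q_{ii}=0$.
For $i\neq j$ we require that $Q_{ij}(u,0)\neq0$, and that $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$ when $\deg u=(\alpha_i,\alpha_i)$ and $\deg u'=(\alpha_j,\alpha_j)$.
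In particular $Q_{ij}(u,0)$ and $Q_{ij}(0,u')$ are nonzero monomials.

Let $\beta\in Q_+$ have height $m$, and let $I^\beta$ be the set of words $\nu\in I^m$ of weight $\sum_r\alpha_{\nu_r}=\beta$.
The algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$, elements $x_1,\ldots,x_m$ commuting with each other and with the $e(\nu)$, and $\tau_1,\ldots,\tau_{m-1}$.
The other relations are
\begin{gather*}
\tau_re(\nu)=e(s_r\nu)\tau_r,\qquad \tau_r\tau_p=\tau_p\tau_r\ \ (|r-p|>1),\qquad \tau_r^2e(\nu)=Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})e(\nu),\\
(\tau_rx_p-x_{s_r(p)}\tau_r)e(\nu)=\delta_{\nu_r,\nu_{r+1}}(\delta_{p,r+1}-\delta_{p,r})e(\nu),\\
(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\nu)=\delta_{\nu_r,\nu_{r+2}}\frac{Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\nu).
\end{gather*}
The grading is given by $\deg x_re(\nu)=(\alpha_{\nu_r},\alpha_{\nu_r})$ and $\deg\tau_re(\nu)=-(\alpha_{\nu_r},\alpha_{\nu_{r+1}})$.
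The anti-involution fixing the generators defines the duality $D$ on finite dimensional modules.

We say that an $R(\beta)$-module $M$ has \emph{weight} $\beta$, and that $\nu$ is a \emph{word} of $M$ if $e(\nu)M\neq0$.
A \emph{prefix} (resp.\ \emph{suffix}) of $M$ is the weight of an initial (resp.\ final) segment of a word of $M$.
Empty segments are allowed.

Restriction $\Res_{\gamma_1,\ldots,\gamma_n}$ to $R(\gamma_1)\otimes\cdots\otimes R(\gamma_n)$ has a left adjoint $\Ind$ and a right adjoint $\Coind$.
For finite dimensional $N$ we have $\Coind DN\simeq D\Ind N$.
We write $M\circ N=\Ind(M\otimes N)$, and $*$ stands for a weight determined by the others.
We quote three standard results \cite{KL09,KL11,Rou08}; see also \cite[Section 2.1]{KKKO18} for general $Q_{ij}$.

\smallskip\noindent\textbf{Basis theorem.}
Choosing reduced expressions, the elements $\tau_yx_1^{a_1}\cdots x_m^{a_m}e(\nu)$ $(y\in\Sym_m)$ form a basis of $R(\beta)$.
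The algebra $R(\beta)$ is Noetherian and Laurentian, and $R(a\alpha_i)\simeq \mathit{NH}_a$.
The functors $\Ind$, $\Res$ and $\Coind$ are exact and preserve finite generation.
We have $\Ind N=\bigoplus_y\tau_y\otimes N$, where $y$ runs over the shuffles, and the words of $\Ind N$ and of $\Coind N$ are the shuffles of the words of $N$.

\smallskip\noindent\textbf{Mackey filtration} (\cite[Proposition 2.18]{KL09}, iterated).
Let $M_a$ have weight $\delta_a$.
Then $\Res_{\gamma_1,\ldots,\gamma_n}(M_1\circ\cdots\circ M_p)$ has a filtration, natural in the $M_a$, indexed by the matrices $(\gamma_{ab})$ over $Q_+$ with row sums $\delta_a$ and column sums $\gamma_b$.
The subquotient is obtained from $\bigotimes_a\Res_{\gamma_{a1},\ldots,\gamma_{an}}M_a$ by regrouping the factors by columns, inducing, and shifting the degree by $-\sum_{a<a',\,b>b'}(\gamma_{ab},\gamma_{a'b'})$.

\smallskip\noindent\textbf{Simple modules.}
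Every simple module is absolutely simple and has a unique self-dual shift.
The number of self-dual simple $R(\beta)$-modules is the coefficient of $\mathbf e^\beta$ in
\begin{equation}\label{eq:count}
\prod_{\gamma\in\Phi_+}(1-\mathbf e^\gamma)^{-\mult\gamma}.
\end{equation}

We record two consequences of the basis theorem.
First, let $N$ be an $R(\delta)\otimes R(\gamma)$-module.
A suffix of $\Ind N$ or $\Coind N$ is a sum $\gamma'+\gamma''$ of a suffix of the first factor of $N$ and a suffix of the second.
If $\gamma'+\gamma''=\gamma$ forces $\gamma'=0$, then only the trivial shuffle survives restriction, so $\Res_{\delta,\gamma}\Ind N=N$.
The mirror statements hold for prefixes.
The second consequence applies to any number of tensor factors.

\begin{lemma}\label{lem:head}
If $\Res\Ind N=N$ and $N$ has a simple head, then $\Ind N$ has a simple head $L$.
If moreover $N$ is simple, then $\Res L=N$.
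\end{lemma}

\begin{proof}
Since $N$ generates $\Ind N$, the restriction of a proper submodule lies in the radical of $N$.
So the same is true of the sum of all proper submodules.
\end{proof}

\subsection{Eigenvectors}

For $j\in I$, put
\[
\chi_j(u)=\sum_{\nu\in I^\beta}\ \prod_{r\colon\nu_r=j}(u-x_r)\,e(\nu)\in R(\beta)[u].
\]
Its coefficients are symmetric in the $x_r$, hence central.
It acts on $M\circ N$ as the product of its actions on $M$ and on $N$.

\begin{lemma}\label{lem:sorting}
Let $\KK$ be a field containing $\bfk$, and let $V$ be an ungraded $R(\beta)\otimes\KK$-module.
Let $0\neq\xi\in e(\nu)V$ satisfy $x_r\xi=a_r\xi$ with $a_r\in\KK$ for all $r$.
Then $\sum_{r\colon a_r\neq0}\alpha_{\nu_r}$ is both a prefix and a suffix of $V$.
\end{lemma}

\begin{proof}
We use the usual intertwiners (cf.\ \cite{KKK18}).
Let $\varphi_r=\tau_r$ if $\nu_r\neq\nu_{r+1}$, and $\varphi_r=1+(x_r-x_{r+1})\tau_r$ otherwise.
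The relations give $\varphi_rx_pe(\nu)=x_{s_r(p)}\varphi_re(\nu)$, and $\varphi_r^2\xi$ is $Q_{\nu_r\nu_{r+1}}(a_r,a_{r+1})\xi$ or $\xi$, respectively.
If exactly one of $a_r,a_{r+1}$ is zero, then $\varphi_r\xi$ is therefore a nonzero eigenvector in which the pairs $(\nu_r,a_r)$ and $(\nu_{r+1},a_{r+1})$ are exchanged.
In this way we can move all the zero eigenvalues to either end.
\end{proof}

\subsection{Subcategories attached to a Weyl group element}\label{sub:subcategories}

For $w\in W$, let $\cA_w$ be the category of modules whose prefixes all lie in $wQ_-$, and $\cB_w$ the category of modules whose suffixes all lie in $wQ_+$.
By definition, $R_{w,*}(\beta)$ and $R_{*,w}(\beta)$ are the quotients of $R(\beta)$ by the idempotents $e(\nu)$ that violate these conditions.
Thus $\cA_w=\gMod{R_{w,*}}$ and $\cB_w=\gMod{R_{*,w}}$.
Both categories are closed under subquotients, extensions and convolution.

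\begin{proposition}\label{prop:cones}
Let $w\in W$.
\begin{enumerate}
\item Every simple module $M$ is the head of $X\circ Y$ for some simple $X\in\cB_w$ and $Y\in\cA_w$, and the corresponding restriction of $M$ is $X\otimes Y$.
\item The self-dual simple modules in $\cB_w$ are counted by $\prod_{\gamma\in\Phi_+\cap w\Phi_+}(1-\mathbf e^\gamma)^{-\mult\gamma}$.
\item Suffixes of modules in $\cB_w$ are sums of roots in $\Phi_+\cap w\Phi_+$. Prefixes of modules in $\cA_w$ are sums of roots in $\Phi_+\cap w\Phi_-$.
\item A module lies in $\cB_w$ if and only if it has no nonzero suffix in $wQ_-$. It lies in $\cA_w$ if and only if it has no nonzero prefix in $wQ_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta(\gamma)$ be the sum of the coefficients of $w^{-1}\gamma$ in the basis of simple roots.
Let $\cB^\theta$ consist of the modules with $\theta>0$ on all nonzero suffixes, and $\cA^\theta$ of those with $\theta\leq0$ on all prefixes.
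Then $\cB_w\subset\cB^\theta$ and $\cA_w\subset\cA^\theta$.

Let $M$ be simple.
Among its suffixes with minimal $\theta$, choose one, $\gamma$, of maximal height.
Take a simple submodule $X\otimes Y$ of $\Res_{*,\gamma}M$, so that $M$ is a quotient of $X\circ Y$.
If $\gamma'\neq0$ is a suffix of $X$, then $\gamma+\gamma'$ is a suffix of $M$, so $\theta(\gamma')>0$.
If $\gamma'$ is a prefix of $Y$, then $\gamma-\gamma'$ is a suffix of $M$, so $\theta(\gamma')\leq0$.
Thus $X\in\cB^\theta$ and $Y\in\cA^\theta$.

Conversely, take simple $X\in\cB^\theta$ and $Y\in\cA^\theta$, with $Y$ of weight $\gamma$.
For suffixes $\gamma'$ of $X$ and $\gamma''$ of $Y$ we have $\theta(\gamma'+\gamma'')\geq\theta(\gamma)$, and equality forces $\gamma'=0$.
Hence $\Res_{*,\gamma}(X\circ Y)=X\otimes Y$.
By Lemma \ref{lem:head}, $X\circ Y$ has a simple head $M$ with $\Res_{*,\gamma}M=X\otimes Y$.
Moreover, $\gamma$ is the only suffix of $M$ that the previous paragraph can select.
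So, up to shifts, $(X,Y)\mapsto M$ is a bijection.

Let $b$ and $a$ be the generating series of the self-dual simple modules in $\cB^\theta$ and $\cA^\theta$.
We have shown that $ba$ equals \eqref{eq:count}.
Now $\log b$ is supported where $\theta>0$, and $\log a$ where $\theta\leq0$.
Therefore $b$ and $a$ are the subproducts of \eqref{eq:count} over $\Phi_+\cap w\Phi_+$ and over $\Phi_+\cap w\Phi_-$, respectively.

If $\gamma$ is a suffix of $M\in\cB^\theta$, then the second factor of a composition factor of $\Res_{*,\gamma}M$ lies in $\cB^\theta$.
So $\mathbf e^\gamma$ occurs in $b$, and $\gamma$ is a sum of roots in $\Phi_+\cap w\Phi_+$.
Hence $\cB^\theta=\cB_w$.
The same argument for prefixes gives $\cA^\theta=\cA_w$.
This proves (1), (2) and (3).

In (4), the conditions are necessary because $wQ_+\cap wQ_-=\{0\}$.
If a module is not in $\cB_w$, apply (1) to a composition factor outside $\cB_w$.
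The weight of $Y$ is then a nonzero suffix in $wQ_-$.
The case of $\cA_w$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:multone}
If $M$ is simple, then some composition factor of $M^{\circ n}$ occurs exactly once, all of its shifts being counted together.
\end{lemma}

\begin{proof}
We use induction on the height of the weight of $M$, the case of weight zero being trivial.
Choose $i$ such that $\alpha_i$ is a suffix of $M$, and apply Proposition \ref{prop:cones} (1) to $w=s_i$.
Since $Q_+\cap s_iQ_-=\N\alpha_i$, the module $Y$ has weight $a\alpha_i$, and $X$ has no nonzero suffix in $\N\alpha_i$.
So $a\geq1$, and $M$ has no suffix $a'\alpha_i$ with $a'>a$.
By the Mackey filtration, $\Res_{*,na\alpha_i}M^{\circ n}$ is a shift of $X^{\circ n}\otimes Y^{\circ n}$.
As $\dim Y=a!$, the $\mathit{NH}_{na}$-module $Y^{\circ n}$ has dimension $(na)!$ and is simple.
By induction, some composition factor of $X^{\circ n}\otimes Y^{\circ n}$ occurs exactly once.
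The composition factor of $M^{\circ n}$ whose restriction contains it must then occur exactly once.
\end{proof}

\section{Properties of root modules}\label{sec:root}

Throughout this section, fix $v\in W$ and $i\in I$ with $vs_i>v$.
Put $\alpha=v\alpha_i$ and $d=(\alpha,\alpha)$, and define
\[
\cC_n=\gMod{R_{*,v}(n\alpha)},\qquad R'_n(\beta)=R_{*,vs_i}(\beta-n\alpha)\otimes R_{*,v}(n\alpha).
\]

\subsection{Restriction to multiples of a root}

\begin{lemma}\label{lem:wall}\leavevmode
\begin{enumerate}
\item We have $\cB_{vs_i}\subset\cB_v$, $\cA_v\subset\cA_{vs_i}$ and $\cC_n\subset\cA_{vs_i}$. The category $\cC_n$ has exactly one simple module up to shift.
\item Let $M\in\cB_v$ have weight $\beta$. Then $\Res_{*,n\alpha}M$ is a module over $R_{*,v}(\beta-n\alpha)\otimes R_{*,v}(n\alpha)$. If $M$ has no suffix $m\alpha$ with $m>n$, then it is a module over $R'_n(\beta)$.
\item Let $N$ be an $R'_n(\beta)$-module. Then $\Ind N$ and $\Coind N$ lie in $\cB_v$ and have no suffix $m\alpha$ with $m>n$. Moreover, $\Res_{*,n\alpha}\Ind N=N$.
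\item Let $Y\in\cC_n$ and $Z\in\cA_v$. Then $Y\circ Z$ has no prefix $m\alpha$ with $m>n$, and $\Res_{n\alpha,*}(Y\circ Z)=Y\otimes Z$.
\item Let $Y\in\cC_1$. The nonzero Mackey subquotients of $\Res_{\alpha,\ldots,\alpha}Y^{\circ n}$ are $q^{-d\ell(y)}Y^{\otimes n}$ $(y\in\Sym_n)$, with the factors permuted by $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta(\gamma)$ be the sum of the coefficients of the $\alpha_j$ with $j\neq i$ in $v^{-1}\gamma$.
Then $\eta(\alpha)=0$.
We have $\eta\geq0$ on the cones $vQ_+$ and $vs_iQ_+$, and $\eta\leq0$ on $vQ_-$ and $vs_iQ_-$.
If $\gamma\in Q_+$ lies in one of these four cones and $\eta(\gamma)=0$, then $\gamma\in\N\alpha$.
If the cone is $vQ_-$ or $vs_iQ_+$, then even $\gamma=0$.

(1) The first two inclusions follow from Proposition \ref{prop:cones} (3), since $\Phi_+\cap vs_i\Phi_-=(\Phi_+\cap v\Phi_-)\sqcup\{\alpha\}$.
If $\gamma$ is a prefix of a module in $\cC_n$, then $n\alpha-\gamma\in vQ_+$, so $\eta(\gamma)\leq0$.
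If also $\gamma\in vs_iQ_+$, then $\gamma=0$.
The third inclusion now follows from Proposition \ref{prop:cones} (4).
The only way to write $n\alpha$ as a sum of roots in $v\Phi_+$ is $\alpha+\cdots+\alpha$, and $\mult\alpha=1$.
So Proposition \ref{prop:cones} (2) gives the last claim.

(2) Let $X\otimes Y$ be a composition factor of $\Res_{*,n\alpha}M$.
Suffixes of $Y$ are suffixes of $M$, so $Y\in\cB_v$.
If $\gamma$ is a suffix of $X$, then $\gamma+n\alpha$ is a suffix of $M$, so $\eta(\gamma)\geq0$.
If $\gamma\in vQ_-$, this gives $\gamma=0$.
If $\gamma\in vs_iQ_-$, it gives $\gamma\in\N\alpha$, and hence $\gamma=0$ under the additional hypothesis.
Now apply Proposition \ref{prop:cones} (4) to $X$.

(3) A suffix of either module is $\gamma'+\gamma''$, where $\gamma'\in vs_iQ_+\cap vQ_+$ by (1), and $\gamma''\in vQ_+$ is a suffix of the second factor.
So it lies in $vQ_+$.
If it equals $m\alpha$, then $\eta(\gamma')=0$.
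Hence $\gamma'=0$ and $m\leq n$.

(4) A prefix of $Y\circ Z$ is $\gamma'+\gamma''$, with prefixes $\gamma'\in vs_iQ_-$ of $Y$ and $\gamma''\in vQ_-$ of $Z$.
If it equals $m\alpha$, then $\eta(\gamma'')=0$.
Hence $\gamma''=0$ and $m\leq n$.

(5) The last column of a contributing Mackey matrix consists of suffixes of $Y$ with sum $\alpha$.
They all lie in $\N\alpha$, so one is $\alpha$ and the others vanish.
Deleting that row and column and repeating, we see that the matrix is $\alpha$ times a permutation matrix.
\end{proof}

\subsection{Endomorphism rings}

Let $L(n\alpha)$ be the self-dual simple module of $\cC_n$, and $\Delta(n\alpha)$ its projective cover in $\cC_n$.
Put $L=L(\alpha)$ and $\Delta=\Delta(\alpha)$.

The left regular module $R_{*,v}(n\alpha)$ is a finite direct sum of shifts of $\Delta(n\alpha)$.
Applying $\Hom(-,\Delta(n\alpha))$ to this decomposition shows that
\begin{equation}\label{eq:free}
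\text{$\Delta(n\alpha)$ is free of finite rank over $\End(\Delta(n\alpha))$.}
\end{equation}

By Lemma \ref{lem:wall} (2), $\Res_{\alpha,\ldots,\alpha}$ sends $\cC_n$ to modules over $R_{*,v}(\alpha)^{\otimes n}$.
So $\Delta^{\circ n}$ is projective in $\cC_n$ by adjunction.
It is a generator, since $\cC_n$ has only one simple module.
For $Y\in\cC_1$, Lemma \ref{lem:wall} (5) gives
\begin{equation}\label{eq:dim}
\qdim\Hom(\Delta^{\circ n},Y^{\circ n})=\bigl(\qdim\Hom(\Delta,Y)\bigr)^n\sum_{y\in\Sym_n}q^{-d\ell(y)}.
\end{equation}

All composition factors of $L^{\circ n}$ are shifts of $L(n\alpha)$, so $L^{\circ n}$ is simple by Lemma \ref{lem:multone}.
The restriction of $q^{dn(n-1)/4}L^{\circ n}$ contains $L^{\otimes n}$ with multiplicity $[n]_i!$, which is invariant under $q\mapsto q^{-1}$.
So this shift is the self-dual one.
Together with \eqref{eq:dim} for $Y=L$, this yields
\begin{equation}\label{eq:divided}
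L(n\alpha)\simeq q^{dn(n-1)/4}L^{\circ n},\qquad \Delta^{\circ n}\simeq\Delta(n\alpha)^{\oplus[n]_i!}.
\end{equation}

\begin{theorem}\label{thm:end}
We have $\End(\Delta)=\bfk[t]$ with $\deg t=d$.
Moreover, $\End(\Delta^{\circ n})\simeq \mathit{NH}_n$ and $\End(\Delta(n\alpha))\simeq\bfk[t_1,\ldots,t_n]^{\Sym_n}$.
\end{theorem}

\begin{proof}
Let $E=\End(\Delta)$, and let $\varepsilon\colon E\to\End(L)=\bfk$ be the action on the head.
A homogeneous element outside $\ker\varepsilon$ is surjective of degree zero, hence invertible.
So we may use the notation $F$, $\m$ and $f^\flat$ of Lemma \ref{lem:derivation}.

The algebra $H=\End(\Delta\circ\Delta)$ contains $F=E\otimes E$.
Lemma \ref{lem:wall} (5) gives an exact sequence
\[
0\to\Delta\otimes\Delta\to\Res_{\alpha,\alpha}(\Delta\circ\Delta)\to q^{-d}\Delta\otimes\Delta\to0.
\]
By naturality, $f\in F$ acts on the last term as $f^\flat$.
Applying $\Hom(\Delta\otimes\Delta,-)$ and adjunction, we obtain an exact sequence $0\to F\to H\to q^{-d}F\to0$.
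Let $T\in H$ be an element of degree $-d$ that lifts the identity.
Then $H=F\oplus TF$, and
\[
\partial(f):=fT-Tf^\flat\in F\qquad(f\in F).
\]
Being a twisted commutator, $\partial$ satisfies \eqref{eq:Leibniz}.

Suppose that $\partial(\m)\subset\m$.
Then $\m T\subset T\m+\m$, so $H\m=\m\oplus T\m$ is a two-sided ideal.
The quotient $H/H\m$ has basis $1,T$.
For degree reasons, $T$ spans a one-dimensional ideal in it.
On the other hand, $\Hom(\Delta\circ\Delta,-)$ is an equivalence from $\cC_2$ to right $H$-modules.
So the only simple right $H$-module, up to shift, is $\Hom(\Delta\circ\Delta,L\circ L)$, which has dimension two by \eqref{eq:dim}.
This is a contradiction.

Lemma \ref{lem:derivation} now shows that $E=\bfk[t]$.
After rescaling $T$, it also shows that $\partial$ is the divided difference, and hence $Tf=f^\flat T+\partial(f)$.

Let $t_r$ act on the $r$-th factor of $\Delta^{\circ n}$, and $T_r$ on the factors $r$ and $r+1$.
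By \eqref{eq:free} and the basis theorem, $\Delta^{\circ n}$ is free over $\bfk[t_1,\ldots,t_n]$.
Take a nonzero vector $\xi\in\Delta^{\circ n}$ of lowest degree.
Then $T_r\xi=0$, so $T_rf\xi=\partial_r(f)\xi$ for every polynomial $f$.
Thus the subalgebra of $\End(\Delta^{\circ n})$ generated by the $t_r$ and $T_r$ preserves $\bfk[t_1,\ldots,t_n]\xi$, and maps onto $\mathit{NH}_n$.
By \eqref{eq:dim} and \eqref{eq:NH}, $\End(\Delta^{\circ n})$ and $\mathit{NH}_n$ have the same graded dimension.
So they are isomorphic.
The last claim follows by cutting with a primitive idempotent.
\end{proof}

\subsection{Submodules of convolution products}

\begin{proposition}\label{prop:submodule}
Let $X$ be any module.
Then $n\alpha$ is a suffix of every nonzero submodule $K$ of $X\circ\Delta^{\circ n}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:end}, $\chi_j(u)$ acts on $\Delta$ as a polynomial $p_j(t,u)$.
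It is monic in $u$, of degree equal to the coefficient of $\alpha_j$ in $\alpha$.
We first show that $p_j(t,0)\neq0$ for all $j$.

Extend scalars from $\bfk[t]$ to an algebraic closure of $\bfk(t)$.
By \eqref{eq:free}, $\Delta$ becomes a nonzero finite dimensional module with the same words.
It contains a common eigenvector of the $x_r$, with some word $\nu$ and eigenvalues $a_r$, and then $p_j(t,u)=\prod_{\nu_r=j}(u-a_r)$.
Put $\gamma=\sum_{a_r\neq0}\alpha_{\nu_r}$.
By Lemma \ref{lem:sorting}, both $\gamma$ and $\alpha-\gamma$ are suffixes of $\Delta$.
So both lie in $vQ_+$, which forces $\gamma=0$ or $\gamma=\alpha$.

If $\gamma=0$, then each $p_j$ is a power of $u$.
Since $\chi_{\nu'_r}(x_r)e(\nu')=0$ for every word $\nu'$, each $x_r$ is then nilpotent on $\Delta$.
By the basis theorem $\Delta$ is finite dimensional, contradicting $\End(\Delta)=\bfk[t]$.
Hence $\gamma=\alpha$, that is, $p_j(t,0)\neq0$ for all $j$.

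Now take a descending filtration of $X$ with simple subquotients and zero intersection.
The induced filtration of $X\circ\Delta^{\circ n}$ also has zero intersection.
Take its last term containing $K$, and replace $K$ by its image in the corresponding subquotient.
This reduces us to the case where $X$ is simple.
Then central elements of positive degree kill $X$, so $\chi_j(u)$ acts on $X\circ\Delta^{\circ n}$ as
\begin{equation}\label{eq:charpoly}
u^{b_j}\,p_j(t_1,u)\cdots p_j(t_n,u)\qquad\text{for some $b_j\in\N$.}
\end{equation}

The module $X\circ\Delta^{\circ n}$ is free of finite rank over $\bfk[t_1,\ldots,t_n]$.
Extend scalars to an algebraic closure $\KK$ of the fraction field.
The $\KK$-span of $K$ is a nonzero finite dimensional submodule with the same words as $K$.
Choose a common eigenvector in it.
The number of nonzero roots of \eqref{eq:charpoly} is the coefficient of $\alpha_j$ in $n\alpha$.
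So the letters carrying nonzero eigenvalues have total weight $n\alpha$, and Lemma \ref{lem:sorting} finishes the proof.
\end{proof}

\subsection{Filtration of projective modules}

\begin{theorem}\label{thm:filtration}
Let $P$ be a projective $R_{*,v}(\beta)$-module.
It has a finite filtration $P=P^0\supset P^1\supset\cdots$ with
\[
P^n/P^{n+1}\simeq P_n\circ\Delta(n\alpha),
\]
where $P_n$ is a projective $R_{*,vs_i}(\beta-n\alpha)$-module.
For every $R_{*,vs_i}(\beta-n\alpha)$-module $X$, we have
\begin{equation}\label{eq:reciprocity}
\Hom(P_n,X)\simeq\Hom\bigl(P,\Coind(X\otimes L(n\alpha))\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $P^n$ be the submodule generated by the subspaces $\Res_{*,m\alpha}P$ with $m\geq n$.
It vanishes for large $n$.
The module $P/P^{n+1}$ is the largest quotient of $P$ with no suffix $m\alpha$ for $m>n$.
By Lemma \ref{lem:wall} (2), $N=\Res_{*,n\alpha}(P/P^{n+1})$ is an $R'_n(\beta)$-module.
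For any $R'_n(\beta)$-module $N'$, adjunction and Lemma \ref{lem:wall} (3) give
\[
\Hom(N,N')\simeq\Hom(P/P^{n+1},\Coind N')=\Hom(P,\Coind N').
\]
The right side is exact in $N'$, because $\Coind N'\in\cB_v$.
So $N$ is projective over $R'_n(\beta)$.
Since $\cC_n$ has only one simple module, $N\simeq P_n\otimes\Delta(n\alpha)$ with $P_n$ projective.
Taking $N'=X\otimes L(n\alpha)$ gives \eqref{eq:reciprocity}.

The counit $P_n\circ\Delta(n\alpha)=\Ind N\to P/P^{n+1}$ has image $P^n/P^{n+1}$.
By Lemma \ref{lem:wall} (3), it becomes an isomorphism after applying $\Res_{*,n\alpha}$.
So $n\alpha$ is not a suffix of its kernel.
By \eqref{eq:divided}, the kernel embeds in a shift of $P_n\circ\Delta^{\circ n}$.
It is therefore zero by Proposition \ref{prop:submodule}.
\end{proof}

\subsection{Comparison with determinantial modules}

Let $M=M(vs_i\Lambda_i,v\Lambda_i)$, and let $(\widehat M,z)$ be its affinization with $\deg z=d$.
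We quote their basic properties.
By \cite[Proposition 4.1, Theorem 4.5]{KKOP18}, $M$ is a self-dual simple $R_{*,v}(\alpha)$-module.
By \cite[Theorem 3.26]{KKOP21}, $\widehat M$ is an affinization in the sense of \cite{KP18}.
This means that $z$ is an endomorphism of $\widehat M$, that $\widehat M$ is free of finite rank over $\bfk[z]$ with $\widehat M/z\widehat M\simeq M$, and that $\chi_j(0)\widehat M\neq0$ for all $j$.

\begin{proposition}\label{prop:determinantial}
We have $M\simeq L$ and $\widehat M\simeq\Delta$.
\end{proposition}

\begin{proof}
The first isomorphism follows from Lemma \ref{lem:wall} (1).
Since $\widehat M$ has the same words as $M$, it is an $R_{*,v}(\alpha)$-module.
The functor $\Hom(\Delta,-)$ is an equivalence from all graded $R_{*,v}(\alpha)$-modules to graded $\bfk[t]$-modules.
It sends $\widehat M$ to a Laurentian module $N$ on which $z$ is injective with cokernel $\bfk$.
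So $N$ is free over $\bfk[z]$ on one generator of degree zero.
By degree, $t$ acts on $N$ as $cz$ for some $c\in\bfk$.

Choose $j$ such that $\alpha_j$ occurs in $\alpha$.
The central element $\chi_j(0)$ has positive degree, so it acts on $\Delta$, and hence on $N$, as an element of $t\bfk[t]$.
As it does not kill $\widehat M$, we have $c\neq0$.
Thus $N\simeq\bfk[t]=\Hom(\Delta,\Delta)$.
\end{proof}

\section{Stratifications}\label{sec:strat}

We return to the notation of the introduction, and apply Section \ref{sec:root} with $(v,i)=(w_{k-1},i_k)$ for $1\leq k\leq l$.
By Proposition \ref{prop:determinantial} and \eqref{eq:divided}, the modules $L(n\beta_k)$ and $\Delta(n\beta_k)$ obtained in this way are those of the introduction.
For $\sigma=(\lambda,s)$, put
\[
\Res_\sigma=\Res_{\beta_s,\lambda_l\beta_l,\ldots,\lambda_1\beta_1},\qquad N(\sigma)=L(s)\otimes L(\lambda_l\beta_l)\otimes\cdots\otimes L(\lambda_1\beta_1).
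\]
As $N(\sigma)$ is self-dual, $\pcostd(\sigma)\simeq\Coind N(\sigma)$.

\subsection{Triangularity}

\begin{lemma}\label{lem:triangular}
Let $\sigma,\sigma'\in\Sigma(\beta)$, and let $M=X\circ Y_l\circ\cdots\circ Y_1$ be $\Delta(\sigma)$ or $\pstd(\sigma)$, written as in its definition.
Then $\Res_\sigma M=X\otimes Y_l\otimes\cdots\otimes Y_1$, and $\Res_{\sigma'}M\neq0$ implies $\sigma'\leq\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma=(\lambda,s)$ and $\sigma'=(\mu,s')$.
By Lemma \ref{lem:wall} (1),
\[
X\circ Y_l\circ\cdots\circ Y_{k+1}\in\cB_{w_k},\qquad Y_k\circ\cdots\circ Y_1\in\cA_{w_k}\qquad(0\leq k\leq l).
\]
Apply Lemma \ref{lem:wall} (3) successively for $k=1,\ldots,l$.
This gives the first claim.
It also shows that if $\Res_{\sigma'}M\neq0$ and $\mu\neq\lambda$, then condition (a) of the introduction holds.
If in addition $s=s_0$, then $M\in\cA_w$.
Its prefix $\beta_{s'}$ lies in $wQ_-\cap wQ_+$, so $s'=s_0$.
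Lemma \ref{lem:wall} (4), applied successively for $k=l,\ldots,1$, now gives condition (b).
\end{proof}

By Lemma \ref{lem:head}, $\Delta(\sigma)$ and its quotient $\pstd(\sigma)$ have the same simple head $L(\sigma)$, and $\Res_\sigma L(\sigma)=N(\sigma)$.
Since $N(\sigma)$ is self-dual, so is $L(\sigma)$.
If $L(\sigma)\simeq L(\sigma')$, then $\sigma\leq\sigma'\leq\sigma$, so $N(\sigma)\simeq N(\sigma')$ and $\sigma=\sigma'$.

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $P$ be a projective $R(\beta)$-module.
Apply Theorem \ref{thm:filtration} to $P$ with the root $\beta_1$, then to each resulting $P_{\lambda_1}$ with the root $\beta_2$, and so on.
Since convolution is exact, after $l$ steps we obtain a finite filtration of $P$ with subquotients $P_\lambda\circ\Delta(\lambda)$, where $P_\lambda$ is projective over $R_{*,w}$.
The $\lambda$ increase lexicographically from the top of $P$ downwards.
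Iterating \eqref{eq:reciprocity} gives
\begin{equation}\label{eq:BGG}
\Hom(P_\lambda,L(s))\simeq\Hom(P,\pcostd(\lambda,s)).
\end{equation}
Each $P_\lambda$ is a direct sum of shifts of modules $\Delta(s)$, so $P$ is filtered by shifts of the $\Delta(\sigma)$.

Every simple module is a quotient of some $P$, and hence of one of these subquotients.
So the $L(\sigma)$ exhaust the simple modules up to shift.
Lemma \ref{lem:triangular} now shows:
\begin{itemize}
\item every composition factor of $\Delta(\sigma)$ is a shift of some $L(\sigma')$ with $\sigma'\leq\sigma$;
\item $\pstd(\sigma)$ contains $L(\sigma)$ once, and its other composition factors have labels $\sigma'<\sigma$.
\end{itemize}
For the second point, note that $\Res_\sigma\pstd(\sigma)$ is simple.

Take $P=P(\sigma)$.
By \eqref{eq:BGG} and duality, the graded multiplicity of $\Delta(\sigma')$ in the filtration equals that of $L(\sigma)$ in $\pstd(\sigma')$.
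So $\Delta(\sigma)$ occurs once, unshifted, and all other subquotients have labels $\sigma'>\sigma$.
By condition (a), these lie below $\Delta(\sigma)$.
We obtain an exact sequence
\begin{equation}\label{eq:ses}
0\to K\to P(\sigma)\to\Delta(\sigma)\to0,
\end{equation}
where $K$ is filtered by shifts of modules $\Delta(\sigma')$ with $\sigma'>\sigma$.
Each such $\Delta(\sigma')$ is a quotient of $P(\sigma')$, so $K\subset K(\sigma)$.
Conversely, $\Hom(P(\sigma'),\Delta(\sigma))=0$ for $\sigma'\not\leq\sigma$, so $K(\sigma)\subset K$.
This proves (1) and (2).

Finally, by duality $\pcostd(\sigma)$ has socle $L(\sigma)$, and its other composition factors have labels $\sigma'<\sigma$.
If $\sigma\not\leq\sigma'$, then $\Res_\sigma L(\sigma')=0$ by Lemma \ref{lem:triangular}, so
\[
\Ext^1(L(\sigma'),\pcostd(\sigma))\simeq\Ext^1(\Res_\sigma L(\sigma'),N(\sigma))=0.
\]
These three properties define the proper costandard module.
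\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The modules $\Delta(\lambda)=\Delta(\lambda,s_0)$ lie in $\cA_w$.
If $s\neq s_0$, then $\beta_s$ is not a prefix of any $M\in\cA_w$.
By adjunction,
\[
\Hom(\Delta(\mu,s),M)=\Ext^1_{R(\beta)}(\Delta(\mu,s),M)=0\qquad(s\neq s_0,\ M\in\cA_w).
\]
In particular, the self-dual simple modules of $\cA_w$ are the $L(\lambda,s_0)$.

By the vanishing of $\Ext^1$, we can rearrange the filtration of $P(\lambda,s_0)$ so that all subquotients with $s\neq s_0$ lie at the bottom, keeping the order of the others.
They then form a submodule $U$ with $P(\lambda,s_0)/U\in\cA_w$ and $\Hom(U,M)=0$ for all $M\in\cA_w$.
So $P(\lambda,s_0)/U$ is the projective cover of $L(\lambda,s_0)$ in $\cA_w$.
It is filtered by $\Delta(\lambda)$ on top and by shifts of modules $\Delta(\mu)$ with $\mu>\lambda$ below.
The argument following \eqref{eq:ses} shows that $\gMod{R_{w,*}(\beta)}$ is stratified with standard modules $\Delta(\lambda)$.

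By adjunction and Lemma \ref{lem:triangular}, $\End(\Delta(\lambda))\simeq\bigotimes_k\End(\Delta(\lambda_k\beta_k))$.
Theorem \ref{thm:end} identifies this with the stated polynomial ring.
The module $\Delta(\lambda)$ is free of finite rank over it by \eqref{eq:free} and the basis theorem.
\end{proof}

\end{document}
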